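\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Emin}{E_{\rm min}}
\newcommand{\Elab}{E_{\rm lab}}
\DeclareMathOperator{\D}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ch}{Ch}

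\begin{document}

\title[Minimal homeomorphisms on the torus and graph isomorphism]{Conjugacy of minimal homeomorphisms on the torus is incomparable with graph isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimal homeomorphisms on the torus cannot be classified by countable structures, even with the help of an action of a CLI group, and that nevertheless graph isomorphism is not Borel reducible to their conjugacy relation. More precisely, the first Friedman--Stanley jump of equality reduces to this relation and the second does not. For the upper bound we prove that homeomorphisms which are homotopic to the identity and commute with a given minimal homeomorphism of the torus commute with each other.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f$ of a compact metric space is \textbf{minimal} if all its orbits are dense. Two homeomorphisms $f,g$ are \textbf{topologically conjugate} if $g=hfh^{-1}$ for some homeomorphism $h$. The classification of dynamical systems on a manifold up to conjugacy is a program of Smale \cite{Smale}. Its model is Poincar\'e's theorem that a minimal homeomorphism of the circle is determined by its rotation number. This paper concerns the next case, the torus $\T^2$. We write $\Emin$ for the conjugacy relation of minimal homeomorphisms on $\T^2$.

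Classification problems are compared as follows. For equivalence relations $E,E'$ on Polish spaces, a \textbf{Borel reduction} from $E$ to $E'$ is a Borel map $\Theta$ with $xEy\Leftrightarrow\Theta(x)E'\Theta(y)$. If one exists, we write $E\le_BE'$. An \textbf{orbit equivalence relation} is one induced by a continuous action of a Polish group. It is \textbf{complete} if every orbit equivalence relation reduces to it.

We need three further benchmarks. A relation is \textbf{classifiable by countable structures} if it reduces to isomorphism of countable graphs. Below graph isomorphism lies the strictly increasing \textbf{Friedman--Stanley tower} \cite{FS}. Its first step $=^+$ is equality of countable sets of reals, coded by elements of $\R^\omega$. Its second step $=^{++}$ is equality of countable sets of countable sets of reals, coded by elements of $(\R^\omega)^\omega$. Finally, a Polish group is \textbf{CLI} if it has a complete left-invariant metric. Abelian and locally compact Polish groups are examples.

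Hjorth \cite{Hjorthbook} showed that homeomorphisms of the square are not classifiable by countable structures, and Foreman and Gorodetski \cite{FG} proved anti-classification theorems for diffeomorphisms. These constructions use fixed points, and Foreman and Weiss \cite[Problem 2]{FW} asked about minimal transformations. Li and Peng \cite{LP} ruled out classification by countable structures for minimal systems on varying compact spaces. The strongest earlier result we know for the torus is the following.

\begin{theorem}[Peng \cite{Peng}]\label{peng}
$\Emin$ is not classifiable by countable structures.
\end{theorem}

On other spaces, minimality has since turned out to be no restriction. For Cantor minimal systems, Kaya \cite{Kaya} had reduced $=^+$ to conjugacy, and Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK} proved that conjugacy is not Borel. Dai, Deng, Shi, Wu and Yang then showed that it is bireducible with graph isomorphism \cite{Dai1}, and that conjugacy of all minimal compact systems is a complete orbit equivalence relation \cite{Dai2}. This suggests the following question.

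\begin{question}
Is $\Emin$ a complete orbit equivalence relation? Is it at least above graph isomorphism?
\end{question}

We strengthen Theorem \ref{peng}, answer both questions negatively, and determine exactly how much of the Friedman--Stanley tower lies below $\Emin$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item If $E_1$ is an orbit equivalence relation of a CLI group and $E_2$ is classifiable by countable structures, then $\Emin$ is not Borel reducible to $E_1\times E_2$.
\item The relation $=^+$ is Borel reducible to $\Emin$.
\item The relation $=^{++}$ is not Borel reducible to $\Emin$.
\end{enumerate}
In particular, $\Emin$ is incomparable with graph isomorphism, and it is not a complete orbit equivalence relation.
\end{theorem}

Part (3) passes to minimal diffeomorphisms, and it holds on every closed connected surface (Corollary \ref{surfaces}). The examples for (1) and (2) are only homeomorphisms. We do not identify $\Emin$ with a previously studied relation.

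The reason for (3) is dynamical. Let $C_0(f)$ be the group of homeomorphisms of $\T^2$ which are homotopic to the identity and commute with $f$.

\begin{theorem}\label{abelian}
For every minimal homeomorphism $f$ of $\T^2$, the group $C_0(f)$ is abelian. In fact, it admits a continuous injective homomorphism into $\T^2$.
\end{theorem}

If $f$ is uniquely ergodic, this follows quickly from a fixed point theorem of Franks \cite{Franks}. If $f$ has bounded mean motion, it follows from the semiconjugacy to a rotation, see J\"ager \cite{Jager}. The difficulty in general is that $C_0(f)$ has no obvious invariant measure. Theorem \ref{abelian} assumes nothing about the invariant measures, the rotation set or the homotopy class of $f$.

For the lower bounds we blow up an orbit of a rotation, as Rees did \cite{Rees}. The idea of storing information in the way the blown-up fibre is approached is due to Peng \cite{Peng}. For the upper bound we use pinned names, which go back to Hjorth \cite{Hjorthcli} and were developed in \cite{Kanovei,LZ}. Related counting arguments for countable structures appear in \cite{URL}.

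\subsection{Outline of the paper}
Section \ref{prelim} lists the results we quote. Section \ref{construction} proves parts (1) and (2) of Theorem \ref{main}. Sections \ref{rotation} and \ref{nested} prepare the proof of Theorem \ref{abelian}, which is given in Section \ref{centralizer}. Section \ref{upper} proves part (3) of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Let $d$ be the flat metric on $\T^2=\R^2/\Z^2$. Let $\HH={\rm Homeo}(\T^2)$, and let $\HH_0$ be the subgroup of maps homotopic to the identity. Put $d(g,h)=\sup_xd(gx,hx)$ and $\|g\|=d(g,\id)$. This metric induces the Polish topology of $\HH$, and
$$d(g,h)=\|gh^{-1}\|,\qquad \|g^{-1}\|=\|g\|,\qquad \|gh\|\le\|g\|+\|h\|.$$
If $\|g\|<1/2$, then $g\in\HH_0$. Since $\T^2$ is connected, nonzero powers of a minimal homeomorphism are minimal.

A lift to $\R^2$ of an element of $\HH$ differs by a periodic function from a matrix in ${\rm GL}_2(\Z)$, its \textbf{linear part}. We write $\bar g$ for the projection of a lift $g$, and $T_w$ for the translation by $w\in\Z^2$. If $\bar g\in\HH_0$, then $\delta_g=g-\id$ is periodic. For a $\bar g$-invariant probability measure $\mu$ put $\rho_\mu(g)=\int\delta_g\,d\mu$. The \textbf{rotation set} $\rho(g)$ is the set of all these vectors. The following facts are standard, see \cite{MZ}.
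\begin{itemize}
\item[(R1)] $\rho(g)$ is compact and convex, $\rho(g^nT_w)=n\rho(g)+w$, and $\dist(\delta_{g^n}(x)/n,\rho(g))\to0$ uniformly in $x$ as $|n|\to\infty$.
\item[(R2)] $\rho_\mu$ is a homomorphism on the lifts of the $\mu$-preserving elements of $\HH_0$.
\item[(R3)] If $h$ has linear part $B$, then $\rho_{\bar h_*\mu}(hgh^{-1})=B\rho_\mu(g)$.
\end{itemize}

We use four classical theorems.
\begin{itemize}
\item (Franks \cite{Franks}, see also \cite{Flucher}.) If $\bar g\in\HH_0$ preserves a probability measure $\nu$ with smooth positive density and $\rho_\nu(g)=0$, then $\bar g$ has a fixed point.
\item (Oxtoby--Ulam \cite{OU}.) Take two nonatomic measures on a square which have full support, vanish on the boundary and have the same finite mass. Then a homeomorphism fixing the boundary pointwise sends one to the other.
\item (Gottschalk--Hedlund \cite{GH}.) If $f$ is minimal and the forward Birkhoff sums of a continuous function $\phi$ are bounded at one point, then $\phi=u\circ f-u$ with $u$ continuous.
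\item (H\"older, see \cite{Ghys}.) A group acting freely on $\R$ by homeomorphisms is abelian.
\end{itemize}

A function $m$ on a group is a \textbf{quasimorphism} if $m(ab)-m(a)-m(b)$ is bounded. Then $\chi(g)=\lim_nm(g^n)/n$ exists and $\chi-m$ is bounded. The function $\chi$ is invariant under conjugation and additive on commuting elements.

For $\alpha,\beta\in\R^\omega$, write $\alpha\,c_0\,\beta$ if $\alpha(n)-\beta(n)\to0$. The classes of $c_0$ are meager, and $c_0$ reduces to its restriction to $[0,1]^\omega$ \cite{Kanovei}. For an analytic equivalence relation $E$, an \textbf{$E$-pin} is a poset $\PP$ with a name $\dot x$ such that $\PP\times\PP$ forces the two copies of $\dot x$ to be $E$-equivalent. By Shoenfield absoluteness, a Borel reduction between analytic equivalence relations remains one in every forcing extension, so it sends pins to pins. We need two theorems of Hjorth.
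\begin{itemize}
\item[(H1)] \cite{Hjorthbook} A Borel map sending $c_0$-equivalent sequences to isomorphic graphs sends a comeager subset of $\R^\omega$ into one isomorphism class.
\item[(H2)] \cite{Hjorthcli}, \cite[Chapter 17]{Kanovei} If $E$ is an orbit equivalence relation of a CLI group and $(\PP,\dot x)$ is an $E$-pin, then $\PP$ forces $\dot xEy$ for some $y$ in the ground model.
\end{itemize}

\subsection{Why do centralizers matter?}
A conjugacy between two systems is unique up to the centralizer. Theorem \ref{abelian} will show that this ambiguity can be measured by rotation sets, which do not depend on coordinates. We deduce that every $\Emin$-pin is realized by a poset of size at most $\cc=2^{\aleph_0}$. This is false for $=^{++}$, because there are more than $\cc$ sets of reals.

\section{The construction of the Borel reduction}\label{construction}

\begin{definition}
A \textbf{labelled set} is a sequence $\xi=(a_n,\alpha_n)_{n\ge0}$, where the $a_n\in(0,1)$ are distinct and $\alpha_n\in\R^\omega$. We write $\xi\,\Elab\,\xi'$ if $\{a_n\}_n=\{a'_n\}_n$, and $\alpha_n\,c_0\,\alpha'_m$ whenever $a_n=a'_m$.
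\end{definition}

\begin{theorem}\label{reduction}
$\Elab\le_B\Emin$.
\end{theorem}

We pass through an intermediate relation. In this section a \textbf{path} is a continuous map $t\mapsto g_t$ from $(0,1]$ to ${\rm Homeo}_+[0,1]$. Write $g\sim g'$ if $g'_tg_t^{-1}$ converges uniformly to a homeomorphism as $t\to0$.

\subsection{From paths to minimal homeomorphisms}
Fix a minimal rotation $Tz=z+r$ of $\T^2$, with $r\in\R^2$. Let $\lambda(y)=0$ on $[0,1/2]$ and $\lambda(y)=2y-1$ on $[1/2,1]$. For $u\in{\rm Homeo}_+[0,1]$, let $\hat u(y)=u(2y)/2$ on $[0,1/2]$ and $\hat u(y)=y$ on $[1/2,1]$. Extend these maps to $\R$ so that they commute with integer translations. Note that $\lambda\hat u=\lambda$. For a path $g$, define
$$\Lambda_g(x,y)=\bigl(x,\ (1-t)\lambda(y)+t\,\hat g_t^{-1}(y)\bigr),\qquad t=2\dist(x,\Z),$$
where the last term is $0$ if $t=0$. This map is continuous and nondecreasing on vertical lines. It induces a surjection of $\T^2$ whose only nontrivial fibre is $I=\{0\}\times[0,1/2]$, lying over $0$. For $t>0$ we have
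\begin{equation}\label{transition}
\Lambda_{g'}^{-1}\Lambda_g(x,y)=(x,\hat g'_t\hat g_t^{-1}(y)).
\end{equation}
Let $S$ be the shift on the compact space
$$X_g=\{w\in(\T^2)^{\Z}:\Lambda_g(w_{n+1})=T\Lambda_g(w_n)\text{ for all }n\}.$$
The map $\pi_g(w)=\Lambda_g(w_0)$ is a factor map onto $(\T^2,T)$. Its fibres are arcs over the orbit of $0$ and points elsewhere. For $p\in I$ there is exactly one $w(p)\in X_g$ with zeroth coordinate $p$. By compactness,
\begin{equation}\label{approach}
w^j\in X_g,\quad w^j_0\to p\in I\quad\Longrightarrow\quad w^j\to w(p).
\end{equation}
Fix positive numbers $\kappa_n$, $n\in\Z$, with sum $1$. Since $\id-\Lambda_g$ is a periodic $\R^2$-valued function, we can define a continuous map $\Psi_g:X_g\to\T^2$ by
$$\Psi_g(w)=\pi_g(w)+\sum_n\kappa_n(\id-\Lambda_g)(w_n).$$

\begin{lemma}
The system $(X_g,S)$ is minimal, and $\Psi_g$ is a homeomorphism.
\end{lemma}
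\begin{proof}
In \eqref{approach} we can choose $w^j_0$ off the vertical circles through the orbit of $0$. Hence the singleton fibres are dense in $X_g$. A nonempty closed invariant set projects onto $\T^2$, so it contains them all. This proves minimality.

Let $\tilde X$ be the set of $w\in(\R^2)^{\Z}$ with $\Lambda_g(w_{n+1})=\Lambda_g(w_n)+r$ for all $n$. Then $X_g=\tilde X/\Z^2$. The maps $\pi_g,\Psi_g$ lift to equivariant maps $\tilde\pi(w)=\Lambda_g(w_0)$ and $\tilde\Psi(w)=\sum\kappa_n(w_n-nr)$, which have the same first coordinate and a bounded difference. Fix a vertical line $\ell$. If $\tilde\pi(w)$ is below $\tilde\pi(w')$ on $\ell$, then each $w_n$ is below $w'_n$. If $\tilde\pi(w)=\tilde\pi(w')$, then $w$ and $w'$ differ in at most one coordinate. So $\tilde\Psi$ is injective. The set $\tilde\pi^{-1}(\ell)$ is connected, because $\tilde\pi$ is a proper surjection with connected fibres. Its image under $\tilde\Psi$ is unbounded in both directions, so it is all of $\ell$. Thus $\Psi_g$ is a continuous bijection.
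\end{proof}

Put $f_g=\Psi_gS\Psi_g^{-1}$. This is a minimal homeomorphism of $\T^2$.

\begin{lemma}\label{pathconj}
$f_g$ and $f_{g'}$ are conjugate if and only if $g\sim g'$.
\end{lemma}
\begin{proof}
($\Leftarrow$) Let $g'_tg_t^{-1}\to u$. Extend \eqref{transition} by $(0,y)\mapsto(0,\hat uy)$. This gives a homeomorphism $h$ of $\T^2$ with $\Lambda_{g'}h=\Lambda_g$. Apply $h$ to every coordinate.

($\Rightarrow$) Let $h:X_g\to X_{g'}$ be a conjugacy. The continuous map $\pi_{g'}h-\pi_g$ is invariant, hence equal to a constant $z$. The fibre over $0$ is sent onto the fibre over $z$, so $z$ is in the orbit of $0$. After composing with a power of $S$, we have $z=0$. Then $h(w(p))=w(u(p))$ for a homeomorphism $u$ of $I$, which we identify with $[0,1/2]$. Let $t_j\to0$ and $y_j\to y$ in $[0,1/2]$, and choose $w^j$ with $w^j_0=(t_j/2,y_j)$. By \eqref{transition} and \eqref{approach}, $\hat g'_{t_j}\hat g_{t_j}^{-1}(y_j)\to u(y)$. This is uniform convergence to $u$.
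\end{proof}

\subsection{From labelled sets to paths}
We may assume that all labels lie in $[0,1]^\omega$. Given $\xi=(a_n,\alpha_n)_n$, put
$$\iota(s)=\frac s2+\sum_{a_n\le s}2^{-n-2},\qquad k_t(s)=\int_0^1\iota(s^{1+t\tau})\,d\tau\qquad(0\le s\le1).$$
By dominated convergence, $k$ is a path, and $k_t(s)\to\iota(s-)$ as $t\to0$. Here $\iota(0-)=0$. The intervals $J(s)=[\iota(s-),\iota(s)]$ partition $[0,1]$, and $J(s)$ is nondegenerate exactly when $s$ is some $a_n$.

For $\alpha\in[0,1]^\omega$, let $p_\alpha:(0,1]\to[0,1]$ interpolate linearly between the values $p_\alpha(\frac1{2m+1})=0$ and $p_\alpha(\frac1{2m+2})=\alpha(m)$, $m\ge0$. Let $l_t$ act on each $J(a_n)$ as the affine copy of $s\mapsto s^{1+p_{\alpha_n}(t)}$, and as the identity elsewhere. The lengths of the $J(a_n)$ tend to $0$, so $l$ is a path. Define $g^\xi_t=l_tk_t$.

\begin{lemma}\label{labelpath}
$g^\xi\sim g^{\xi'}$ if and only if $\xi\,\Elab\,\xi'$.
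\end{lemma}
\begin{proof}
Suppose $g^{\xi'}_t(g^\xi_t)^{-1}$ converges to a homeomorphism $u_1$. Along $t=1/(2m+1)$ we have $l_t=l'_t=\id$, so $\iota'(s-)=u_1(\iota(s-))$ for all $s$. Comparing discontinuities gives $\{a_n\}_n=\{a'_n\}_n$. So in both directions we may assume this equality. Let $u$ be the increasing homeomorphism which maps each $J(s)$ affinely onto $J'(s)$.

We claim that $k'_t-uk_t\to0$ uniformly. Let $t_j\to0$ and $s_j\to s$, and let $\nu_j$ be the distribution of $\tau\mapsto\iota(s_j^{1+t_j\tau})$. Then $k_{t_j}(s_j)=\int x\,d\nu_j$ and $k'_{t_j}(s_j)=\int u\,d\nu_j$. Every weak limit of the $\nu_j$ is supported on $J(s)$, where $u$ is affine. The claim follows.

By the claim, $u$ is the only possible value of $u_1$. The map $u^{-1}l'_tu$ is defined like $l_t$, but with the labels that $\xi'$ gives to the $a_n$. In particular it is $2$-Lipschitz. Since $k_t$ is onto, the claim shows that $u^{-1}g^{\xi'}_t-g^\xi_t\to0$ uniformly if and only if $u^{-1}l'_tu-l_t\to0$ uniformly. The latter can be checked on each $J(a_n)$ separately. There it says that the two labels of $a_n$ are $c_0$-equivalent.
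\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Lemmas \ref{pathconj} and \ref{labelpath}, $\xi\mapsto f_{g^\xi}$ is a reduction. Fix $z$ outside the orbit of $0$. The points $z_n(\xi)=\Psi_{g^\xi}\pi_{g^\xi}^{-1}(T^nz)$ are Borel functions of $\xi$, by the formulas above. They form a dense orbit, so $f_{g^\xi}$ is the unique $f\in\HH$ with $f(z_n(\xi))=z_{n+1}(\xi)$ for all $n$. Thus the reduction has a Borel graph, and it is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
For (2), embed $\R$ in $(0,1/2)$, add a fixed countably infinite subset of $(1/2,1)$, delete repetitions and use constant labels. This reduces $=^+$ to $\Elab$.

For (1), suppose $(\Theta_1,\Theta_2)$ reduces $\Elab$ to $E_1\times E_2$, where $E_2$ is graph isomorphism. Let $A$ be the interval $(0,1)$ of the ground model $V$. Add Cohen generic $\alpha_a\in\R^\omega$, $a\in A$, with finite support, and call the extension $W$. Over $W$, force a bijective enumeration $e$ of $A$ with finite conditions. The name for $\xi=(e(n),\alpha_{e(n)})_n$ is an $\Elab$-pin in $W$. By (H2), $\Theta_1(\xi)\,E_1\,y$ for some $y\in W$. By the countable chain condition, there is $b\in A$ such that $y$ belongs to $W'=V[\alpha_a:a\ne b]$. By the product lemma, $\alpha_b$ is Cohen generic over $W'[e]$.

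Work in $W'[e]$, and let $\xi(\alpha)$ be $\xi$ with the label of $b$ replaced by $\alpha$. The analytic set $\{\alpha:\Theta_1(\xi(\alpha))\,E_1\,y\}$ is not meager, since it acquires the Cohen generic element $\alpha_b$. By (H1), $\Theta_2(\xi(\alpha))$ lies in a single class for comeager many $\alpha$. So a nonmeager set of $\alpha$ lies in one $c_0$-class, a contradiction.
\end{proof}

\section{Rotation sets of commuting homeomorphisms}\label{rotation}

In Sections \ref{rotation}--\ref{centralizer}, $f$ is a minimal homeomorphism of $\T^2$, and $F$ is a lift with linear part $B$. Let $\Gamma_f$ be the group of all lifts of elements of $C_0(f)$. The fixed set of an element of $C_0(f)$ is closed and $f$-invariant, so \emph{$C_0(f)$ acts freely on $\T^2$}.

By the Lefschetz formula, $1$ is an eigenvalue of $B$. Hence $B^2$ is unipotent. Replacing $f$ by a power can only enlarge $\Gamma_f$.

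\begin{lemma}\label{commute}
Suppose $B$ is unipotent. There is a homomorphism $w:\Gamma_f\to\Z^2$ with $FgF^{-1}=gT_{w(g)}$. Moreover, $Br-r=w(g)$ for all $r\in\rho(g)$, and each $r\in\rho(g)$ is $\rho_\mu(g)$ for a measure $\mu$ invariant under both $\bar g$ and $f$.
\end{lemma}
\begin{proof}
The maps $FgF^{-1}$ and $g$ are lifts of the same map, and integer translations are central in $\Gamma_f$. This gives $w$. By (R3), $\rho_{f_*\nu}(g)=B\rho_\nu(g)-w(g)$. So the affine map $r\mapsto Br-w(g)$ preserves $\rho(g)$. Its orbits are polynomial in time, so its bounded orbits are fixed points. Hence $Br-r=w(g)$ on $\rho(g)$, and $\rho_{f_*\nu}(g)=\rho_\nu(g)$. Now take for $\mu$ a limit point of $\frac1n\sum_{j<n}f^j_*\nu$.
\end{proof}

In particular, if $B$ is the identity, then $F$ is a central element of $\Gamma_f$.

\begin{lemma}\label{almostfixed}
For every $\epsilon>0$ there is $\eta>0$ with the following property. If $g\in\Gamma_f$ and $\dist(0,\rho(g))<\eta$, then $d(\bar gx,x)<\epsilon$ for some $x\in\T^2$.
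\end{lemma}
\begin{proof}
We may assume that $B$ is unipotent. Fix a large integer $N$. By minimality, there is $c>0$ such that every $f$-invariant probability measure gives mass at least $2c/N^2$ to every open square of side $1/N$.

Let $r\in\rho(g)$, and take $\mu$ from Lemma \ref{commute}. It is nonatomic and has full support. Choose a square grid of mesh $1/N$ whose lines are $\mu$-null. Choose a smooth function $\phi\ge c$ such that $\nu=\phi\,dx$ and $\mu$ give the same mass to each cell. By the Oxtoby--Ulam theorem, $h_*\mu=\nu$ for some $h$ preserving each cell. So $\|h\|\le2/N$.

Let $u$ be the time-one map of the vector field $-r/\phi$. It preserves $\nu$, its natural lift has mean displacement $-r$, and $\|u\|\le|r|/c$. By (R2), (R3) and Franks's theorem, $uh\bar gh^{-1}$ has a fixed point $hx$. Then $d(\bar gx,x)\le4/N+|r|/c$.
\end{proof}

\begin{corollary}\label{nozero}
If $g\in\Gamma_f$ and $0\in\rho(g)$, then $g=\id$. If $\rho(g)$ contains a rational vector, then $\bar g$ has finite order and $\rho(g)$ is a point. So $\rho(g)$ is always a point or a segment.
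\end{corollary}
\begin{proof}
If $0\in\rho(g)$, then $\bar g$ has a fixed point by Lemma \ref{almostfixed}. So $g=T_w$, and $w=0$. For the second statement, apply this to $g^qT_{-p}$.
\end{proof}

\section{Nested domains}\label{nested}

Fix a countable subgroup $\Gamma\le\Gamma_f$ containing the integer translations. We look for a linearly ordered set on which $\Gamma$ acts. Unbounded closed sets lying in half-planes are a familiar tool in rotation theory, see for example \cite{Kocsard}. Here we need one whose images under all of $\Gamma$ can be compared.

\begin{definition}
Let $v\in\R^2\setminus\{0\}$. A \textbf{$v$-domain} is a simply connected domain $U\subsetneq\R^2$ which contains a half-plane $\{x:\langle v,x\rangle>C\}$. It is \textbf{nested} if the sets $gU$, $g\in\Gamma$, are linearly ordered by inclusion.
\end{definition}

For a nested $v$-domain $U$, put
$$M(g)=\sup\{\langle v,x\rangle:x\notin gU\},\qquad m(g)=M(g)-M(\id).$$
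Then $gU\subset hU$ implies $M(g)\ge M(h)$, and $M(g)>M(h)$ implies $gU\subset hU$. Also $M(T_wg)=M(g)+\langle v,w\rangle$.

\begin{lemma}\label{quasi}
The function $m$ is a quasimorphism, and $\chi(g)=\lim m(g^n)/n$ belongs to $\langle v,\rho(g)\rangle$. If $\chi$ maps the center of $\Gamma$ onto a dense subgroup of $\R$, then $\chi$ is a homomorphism.
\end{lemma}
\begin{proof}
Fix $w\in\Z^2$ with $\tau=\langle v,w\rangle>0$. Given $g$, choose $j\in\Z$ with $j\tau<m(g)<(j+2)\tau$. Then $T_{(j+2)w}U\subset gU\subset T_{jw}U$. Applying $a\in\Gamma$, we get $j\tau\le m(ag)-m(a)\le(j+2)\tau$. So $m$ is a quasimorphism. The number $m(g^n)$ lies between the extreme values of $\langle v,\delta_{g^n}\rangle$, so $\chi(g)\in\langle v,\rho(g)\rangle$ by (R1).

Note that $\chi(g)>0$ implies $gU\subset U$, which implies $\chi(g)\ge0$. Given $a,b$ and $\epsilon>0$, choose central $z,z'$ with $\chi(az),\chi(bz')\in(0,\epsilon)$. Then $abzz'U\subset U$, so $\chi(ab)\ge\chi(a)+\chi(b)-2\epsilon$. Inverses give the opposite inequality.
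\end{proof}

For the next lemma we recall Carath\'eodory's theory \cite[Chapter 2]{Pom}. View a simply connected domain $W\subsetneq\R^2$ inside the sphere. Its prime end compactification $\widehat W$ is a closed disk, and homeomorphisms of the sphere which preserve $W$ act on $\widehat W$. An arc in $W$ ending at a point of $\partial W$ converges to a prime end, and different end points give different prime ends. If connected subsets of $W$ have spherical diameters tending to $0$, then their diameters in $\widehat W$ tend to $0$.

\begin{lemma}\label{metabelian}
If there is a nested domain for which $\chi$ is a homomorphism, then $\Gamma$ is abelian.
\end{lemma}
\begin{proof}
Let $N=\ker\chi$ and $W=\bigcup_{g\in N}gU$. Since $m$ is bounded on $N$, the set $W$ lies in an integer translate of $U$. As the union of a chain, $W$ is an $N$-invariant $v$-domain. Let $P\subset W$ be a half-plane as in the definition. The sets $P\cap\{|x|>R\}$ are connected for large $R$, and they shrink to a single prime end $\omega$. Consequently, if connected sets $Y_n\subset W$ meet $P$ and eventually avoid each compact subset of $\R^2$, then $Y_n\to\omega$. Elements of $N$ have bounded displacement, so applying this to a ray in direction $v$ shows that $N$ fixes $\omega$. Thus $N$ acts by increasing homeomorphisms on the line $\partial\widehat W\setminus\{\omega\}$.

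Let $g\in N\setminus\{\id\}$. By Corollary \ref{nozero}, some linear functional $\ell$ is positive on $\rho(g)$. It is not proportional to $\langle v,\cdot\rangle$, because $0=\chi(g)\in\langle v,\rho(g)\rangle$. Take a level line of $\ell$ through a point outside $W$. It contains an open half-line $Y\subset W$ which meets $P$ and has its end point in $\partial W\cap\R^2$. This end of $Y$ defines a prime end $\zeta\ne\omega$. Every $g^nY$ meets $P$. By (R1), $|\ell|\to\infty$ uniformly on $g^nY$ as $|n|\to\infty$. Hence $g^n\zeta\to\omega$ as $n\to\pm\infty$. A monotone orbit with this property is unbounded on both sides, so $g$ has no fixed point on the line.

By H\"older's theorem, $N$ is abelian. So $\Gamma$ is solvable, and it preserves a probability measure $\mu$ on $\T^2$. The homomorphism $\rho_\mu:\Gamma\to\R^2$ is injective by Corollary \ref{nozero}.
\end{proof}

\subsection{Existence of nested domains}
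Two continua $K,L\subset\R^2$ \textbf{cross} if any two continua sufficiently close to $K$ and $L$ in the Hausdorff metric intersect. The set of pairs that do not cross is closed.

A \textbf{tail} is a compact path followed by a vertical half-line. Tails are cyclically ordered by the points where they meet a large circle.

\begin{lemma}\label{cross}
Suppose that the tails $r_1,r_3$ start on $K$ and miss $L$, and that the tails $r_2,r_4$ start on $L$ and miss $K$. Suppose also that $r_1\cup r_3$ misses $r_2\cup r_4$, and that the two pairs alternate in the cyclic order. Then $K$ and $L$ cross.
\end{lemma}
\begin{proof}
Let $K',L'$ be disjoint continua very close to $K,L$. Join $K'$ to $r_1,r_3$ and $L'$ to $r_2,r_4$ by short segments. Inside a large disk, we get disjoint continua joining two alternating pairs of boundary points. Small neighborhoods of them contain disjoint arcs with the same property. This contradicts the Jordan curve theorem.
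\end{proof}

The next lemma is a variant of the quasi-convexity argument of Misiurewicz and Ziemian \cite{MZ}.

\begin{lemma}\label{convex}
If a continuum $K$ crosses no $K+w$ with $w\in\Z^2\setminus\{0\}$, then every $p\in\partial\conv K$ is within distance $2$ of $K$.
\end{lemma}
\begin{proof}
Suppose not. Rotate the picture so that a support line at $p$ is horizontal, with $K$ below it. This line contains points $x,y\in K$ on opposite sides of $p$. Choose a lattice vector $w$ such that $x+w$ lies in the open unit disk tangent to the line at $p$ from below. Then $K+w$ is strictly below the line, so the upward rays from $x$ and $y$ miss it. The upward ray from $x+w$ passes between them and misses $K$. The downward ray from a lowest point of $K+w$ misses $K$ as well. By Lemma \ref{cross}, $K$ crosses $K+w$.
\end{proof}

\begin{definition}
A sequence of continua $K_j$ with $\D K_j\to\infty$ is \textbf{free} if no $K_j$ crosses a nonzero integer translate of itself and, for each $g\in\Gamma\setminus\{\id\}$, $K_j$ crosses $gK_j$ for only finitely many $j$. A \textbf{shape} of the sequence is a Hausdorff limit point of the sets $(\conv K_j-x_j)/\D K_j$, where $x_j\in K_j$.
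\end{definition}

\begin{theorem}\label{exist}
Let $Q$ be a shape of a free sequence $(K_j)$. Let $e$ be a unit vector such that $Q$ lies in no line parallel to $e$. Then there is a nested $v$-domain $U$, with $|v|=1$ and $\langle v,e\rangle>0$. If $Q$ is a segment, then $v\perp Q$.

Moreover, take $e$ as the upward direction. There are integer translates $K'_j$ of a subsequence which converge in the sphere to a set $A\cup\{\infty\}$, with $\emptyset\ne A\subset\R^2$, such that:
\begin{enumerate}
\item[(a)] $U$ is a component of $\R^2\setminus A$, and $M(g)=\sup_{x\in gA}\langle v,x\rangle$;
\item[(b)] a closed set which misses $A$, lies in a vertical strip and is bounded below misses $K'_j$ for large $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Pass to a subsequence whose only shape, up to translation, is $Q$. The upper boundary of $\conv K_j$ is the graph of a concave function, over an interval of length comparable to $\D K_j$. For $t\in(0,1)$, let $p_j(t)$ be the point of the graph over the point dividing this interval in the ratio $t:(1-t)$. Let $v_j(t)$ be an outer unit normal there. By concavity, the slopes of the corresponding support lines are bounded for fixed $t$.

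Choose $w_j(t)\in\Z^2$ with $|p_j(t)+w_j(t)|\le1$. Fix a nonprincipal ultrafilter, and take limits along it:
$$v_j(t)\to v(t),\qquad K_j+w_j(t)\to A(t)\cup\{\infty\}.$$
Then $\langle v(t),e\rangle>0$. If $Q$ is a segment, then $v(t)$ is normal to it at an interior point, so $v(t)\perp Q$. The set $A(t)$ is nonempty by Lemma \ref{convex}, and it lies in $\{\langle v(t),x\rangle\le1\}$. Let $U(t)$ be the component of its complement which contains $\{\langle v(t),x\rangle>1\}$. Since $A(t)\cup\{\infty\}$ is a continuum, $U(t)$ is a $v(t)$-domain. Property (a) holds, because a half-plane $\{\langle v(t),x\rangle>C\}$ missing $gA(t)$ lies in $gU(t)$. Property (b) holds along the ultrafilter: the support lines take care of the high part of the set, and convergence takes care of the remaining compact part. Since $g\in\Gamma$ has bounded displacement, (b) also holds for $gA(t)$ and $gK_j+w_j(t)$.

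It remains to choose $t$. Fix $g\in\Gamma\setminus\{\id\}$, and call $t$ \emph{bad} if $U(t)$ and $gU(t)$ are incomparable. These two domains intersect, so for bad $t$ each meets the boundary of the other. Thus there is an upward tail in $U(t)$ starting on $gA(t)$, and an upward tail in $gU(t)$ starting on $A(t)$. Apply (b) to these tails, together with small disks around their starting points, and translate back. For a set of $j$ in the ultrafilter, we obtain an upward tail from $gK_j$ missing $K_j$, and an upward tail from $K_j$ missing $gK_j$. Both stay within a horizontal distance from $p_j(t)$ that does not depend on $j$.

Suppose $t_1<t_2<t_3<t_4$ are bad. The horizontal distances between the $p_j(t_i)$ tend to infinity. Using the two kinds of tails alternately, Lemma \ref{cross} shows that $K_j$ crosses $gK_j$ for infinitely many $j$. So each $g$ has at most three bad values. Since $\Gamma$ is countable, some $t$ is bad for no $g$, and then $U(t)$ is nested. For this $t$, pass to a subsequence which realizes the two limits.
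\end{proof}

\section{Proof that the centralizer is abelian}\label{centralizer}

We may replace $f$ by a power, conjugate it by an element of ${\rm GL}_2(\Z)$, and change its lift. So we assume that $B=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. If $k=0$, then $\rho(F)$ contains no rational vector, by Corollary \ref{nozero}. If in addition $\rho(F)$ is a single vector $r$ with $1,r_1,r_2$ rationally dependent, we arrange that $r=(\alpha,0)$ with $\alpha$ irrational.

\begin{theorem}\label{countable}
Let $\Gamma\le\Gamma_f$ be a countable group which contains the integer translations, and contains $F$ if $k=0$. Then $\Gamma$ is abelian.
\end{theorem}

This implies Theorem \ref{abelian}. Indeed, any two elements of $\Gamma_f$ lie in such a group, so $\Gamma_f$ is abelian and preserves a probability measure $\mu$ on $\T^2$. By Corollary \ref{nozero}, $\rho_\mu$ is injective, and it induces the required homomorphism $C_0(f)\to\T^2$.

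\begin{proof}[Proof of Theorem \ref{countable}]
Let $D=[0,1]^2$.

\textbf{Case 1.} $\D F^n(D)$ is bounded for $n\ge0$. Then $k=0$, and $\delta_{F^n}-nr$ is uniformly bounded for $r\in\rho(F)$. By the Gottschalk--Hedlund theorem, there is a continuous $\pi:\R^2\to\R^2$ with $\pi-\id$ periodic and $\pi F=\pi+r$. For $g\in\Gamma$, the function $\pi g-\pi$ is periodic and $F$-invariant, hence a constant $c(g)$. The map $c$ is a homomorphism and $\rho(g)=\{c(g)\}$. By Corollary \ref{nozero}, $c$ is injective.

In the remaining cases, choose $n_j$ with $\D F^{n_j}(D)\to\infty$. Cut each side of $D$ into $q_j$ equal segments, where $q_j\to\infty$ slowly. One of these segments $\sigma_j$ satisfies
\begin{equation}\label{stretch}
\D K_j\ge\frac{\D F^{n_j}(D)}{4q_j}\to\infty,\qquad\text{where }K_j=F^{n_j}(\sigma_j).
\end{equation}
The segments $\sigma_j$ are short, and $C_0(f)$ acts freely and commutes with $f$. So $K_j$ misses its nonzero integer translates, and
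\begin{equation}\label{disjoint}
\text{if }\bar g\ne\id,\text{ then }K_j\cap(gK_j+\Z^2)=\emptyset\text{ for all large }j.
\end{equation}
Thus $(K_j)$ is free. By Lemma \ref{metabelian}, it suffices to find a nested domain whose $\chi$ is a homomorphism.

\textbf{Case 2.} $k\ne0$. If $Q$ is a shape of $(K_j)$, then $B^iQ/\D B^iQ$ is a shape of $(F^iK_j)_j$. As $i\to\infty$, these sets accumulate on horizontal segments. A diagonal choice gives a sequence $F^{n_j+i_j}(\sigma_j)$ with a horizontal segment as a shape. It is free for the same reason as $(K_j)$. Theorem \ref{exist} gives a nested $v$-domain with $v=(0,1)$. By Lemma \ref{commute}, every vector in $\rho(g)$ has second coordinate $w(g)_1/k$. So $\chi(g)=w(g)_1/k$, which is a homomorphism.

From now on $k=0$. For any nested $v$-domain, the values of $\chi$ on the center include $v_1$, $v_2$ and $\chi(F)$. By Lemma \ref{quasi}, we are done unless, after rescaling $v$,
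\begin{equation}\label{rational}
v\in\Z^2\quad\text{and}\quad\chi(F)\in\Z\cap\langle v,\rho(F)\rangle.
\end{equation}

\textbf{Case 3.} $\rho(F)$ is a nondegenerate segment. Then $\D F^n(D)$ grows linearly, while $F^n(D)$ stays within $o(n)$ of $n\rho(F)$. If $q_j$ grows slowly enough, the shapes of $(K_j)$ are segments parallel to $\rho(F)$. Theorem \ref{exist} gives $v\perp\rho(F)$. Then \eqref{rational} would put $\rho(F)$ inside a rational line, so $\rho(F)$ would contain a rational vector. Hence \eqref{rational} fails.

\textbf{Case 4.} $\rho(F)=\{r\}$, with $1,r_1,r_2$ rationally independent. Then \eqref{rational} fails for every $v$, and any nested domain from Theorem \ref{exist} will do.

\textbf{Case 5.} $\rho(F)=\{(\alpha,0)\}$. This case occupies the rest of the section.
\end{proof}

\subsection{The case of rotation vector $(\alpha,0)$}
Suppose, for a contradiction, that $\chi$ is not a homomorphism for any nested domain. By \eqref{rational}, nested $v$-domains exist only for vertical $v$. We will contradict the following observation.

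\begin{lemma}\label{nostrip}
No forward orbit of $F$ stays in a horizontal strip.
\end{lemma}
\begin{proof}
Otherwise, the Gottschalk--Hedlund theorem writes the second coordinate of $\delta_F$ as $u\circ f-u$. Then $x_2-u(x)\bmod1$ is a nonconstant continuous invariant function.
\end{proof}

Fix a nonprincipal ultrafilter. Let $\KK$ be the family of Hausdorff limits, along it, of bounded sequences $gL_j+w_j$. Here $g\in\Gamma$, $w_j\in\Z^2$, and $L_j$ is a subarc of the arc $K_j$ in \eqref{stretch}. This family of continua is $\Gamma$-invariant and has members of arbitrarily large diameter.

\emph{No two members of $\KK$ cross.} Indeed, by \eqref{disjoint}, for large $j$ two approximating arcs are either disjoint, or images of two subsegments of $\sigma_j$ under the same homeomorphism of the plane. In the second case, an arbitrarily small perturbation makes them disjoint.

So every sequence in $\KK$ with diameters tending to infinity is free. Put $h^\pm(L)=\sup_{x\in L}(\pm x_2)$, and call $h^+(L)+h^-(L)$ the \textbf{height} of $L$. Theorem \ref{exist} with $e=(1,0)$ shows that all shapes of such sequences are horizontal segments. That is,
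\begin{equation}\label{flat}
\frac{h^+(L)+h^-(L)}{\D L}\to0\quad\text{as }\D L\to\infty,\ L\in\KK.
\end{equation}
Now apply Theorem \ref{exist} to such a sequence with $e=(0,\pm1)$. We get nested $(0,\pm1)$-domains $U^\pm$, sets $A^\pm$ which are limits of members of $\KK$, and functions $M^\pm,m^\pm,\chi^\pm$. We have $M^\pm(g)=h^\pm(gA^\pm)$ and $\chi^\pm(F)=0$.

The heights of members of $\KK$ are unbounded. Otherwise the sets $F^nA^+$ would have bounded heights. Since $M^+(F^n)$ is bounded, this would contradict Lemma \ref{nostrip}. We say that a statement holds for \textbf{tall} $L$ if it holds for all $L\in\KK$ whose height exceeds some constant.

\begin{lemma}\label{compare}
Fix a sign, and omit it from the notation. Let $a,b,c\in\Gamma$ and $s,t\in\R$ satisfy $M(ac)<s$ and $M(bc)>t$. Then for tall $L$ and all $n\in\Z$,
$$h(aL)\ge s+n\quad\Longrightarrow\quad h(bL)>t+n.$$
\end{lemma}
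\begin{proof}
By symmetry we take the sign $+$. Translating $L$, we may assume $n=0$. Replacing $a,b,L$ by $ac,bc,c^{-1}L$ changes heights by a bounded amount, so we may assume $c=\id$. Put
$$Y=a^{-1}\{x:x_2\ge s\},\qquad W=b^{-1}\{x:x_2>t\}.$$
The closed set $Y$ misses $A$, and the open set $W$ meets $A$. Both are bounded below and invariant under $T_{(1,0)}$. Since $a,b$ have bounded displacement, there is $R$ such that every point of $Y$ starts an upward tail in $Y$ which stays within horizontal distance $R$ of the point. We choose $R$ so that the same holds for $W$.

First, $A\cap W$ is horizontally unbounded. By nestedness, $U+w\subset U$ for $w=(1,0)$ or for $w=(-1,0)$. Take such a tail $r\subset W$ starting at a point of $A$. For each $i\ge0$, the tail $r-iw$ starts outside $U$ and ends in $U$. So it meets $\partial U\subset A$.

Choose $x,y\in A\cap W$ with $y_1-x_1>4R+4$. By Theorem \ref{exist}(b), some $K\in\KK$ misses the part of $Y$ between the vertical lines through $x$ and $y$, and contains points $x',y'\in W$ within $1/2$ of $x,y$.

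Suppose $L\in\KK$ meets $Y$ and misses $W$. After a horizontal integer translation, $L\cap Y$ contains a point $z$ with $|z_1-(x_1+y_1)/2|\le1/2$. The tails in $W$ from $x'$ and $y'$ miss $L$. The tail in $Y$ from $z$ lies between them and misses $K$. Since $L$ misses $W$, the number $h^+(L)$ is bounded above independently of $L$. So if $L$ is tall, its lowest point is below $K\cup W$. The downward ray from that point is a fourth tail, and $L$ crosses $K$ by Lemma \ref{cross}. This is impossible.
\end{proof}

\begin{lemma}\label{opposite}
$\chi^-=-\chi^+$.
\end{lemma}
\begin{proof}
Otherwise, after taking a positive or negative power, some $g$ has $m^+(g)+m^-(g)\ge7$. Apply Lemma \ref{compare} with $a=c=\id$, $b=g$, $s=M(\id)+1$ and $t=M(g)-1$. It gives $h^\pm(gL)\ge h^\pm(L)+m^\pm(g)-3$ for tall $L$. So $g$ increases the height of every tall $L$ by at least $1$. Then $g^nL$ has height at least $n$ and diameter $O(n)$, contradicting \eqref{flat}.
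\end{proof}

Write $\chi=\chi^+$. Call $g\in\Gamma$ \textbf{oscillating} if $\chi(gb)-\chi(b)$ takes both positive and negative values as $b$ ranges over $\Gamma$. If $g$ is oscillating, so are $g^{-1}$ and $gF$.

\begin{lemma}\label{oscillating}
There is an oscillating element.
\end{lemma}
\begin{proof}
Suppose not. We use H\"older's rearrangement argument. Let $x,y\in\Gamma$ and $g=xy(yx)^{-1}$. Exchanging $x$ and $y$ if necessary, we have $\chi(gb)\ge\chi(b)$ for all $b$. By conjugation invariance, $\chi(uxyu')\ge\chi(uyxu')$ for all $u,u'$. Hence
$$\chi(x^ny^n)\ge\chi((xy)^n)\ge\chi(y^nx^n).$$
Both outer terms are $n\chi(x)+n\chi(y)+O(1)$. So $\chi$ is a homomorphism, contrary to our assumption.
\end{proof}

\begin{lemma}\label{trapped}
If $g$ is oscillating, there is $C$ such that $|h^\pm(g^nL)-h^\pm(L)|\le C$ for tall $L$ and all $n\in\Z$.
\end{lemma}
\begin{proof}
Fix a sign. By Lemma \ref{opposite}, $\chi^\pm(gb)<\chi^\pm(b)$ for some $b$. There must be $a,c\in\Gamma$ with $M^\pm(agc)<M^\pm(ac)$. Otherwise, deleting the letters $g$ one at a time would give $M^\pm((gb)^n)\ge M^\pm(b^n)$ for all $n$. Choose $s$ strictly between the two numbers. By Lemma \ref{compare}, for tall $L$ and $i\in\Z$,
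$$h^\pm(aL)\le s+i\quad\Longrightarrow\quad h^\pm(agL)<s+i.$$
The map $a$ has bounded displacement. So there are $C,H$ such that $h^\pm(g^nL)\le h^\pm(L)+C$ whenever $n\ge0$ and $L,gL,\dots,g^nL$ all have height at least $H$. The same argument for $g^{-1}$, starting from $g^nL$, gives the opposite inequality after enlarging $C,H$. Thus the conclusion holds along every stretch of iterates of height at least $H$. If $L$ has height at least $H+2C+2\sup|\delta_g|$, induction on $|n|$ shows that all $g^nL$ have height at least $H$.
\end{proof}

Now take an oscillating $g$ and a sufficiently tall $L$. By Lemma \ref{trapped} for $gF$, the sets $(gF)^nL$ remain tall and stay in one horizontal strip. By the same lemma for $g$, the sets
$$F^nL=g^{-n}(gF)^nL$$
stay in one horizontal strip too. This contradicts Lemma \ref{nostrip}, and completes the proofs of Theorems \ref{countable} and \ref{abelian}. \qed

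\section{Proof of the upper bound}\label{upper}

For $g\in\HH_0$, let $\bar\rho(g)$ be the rotation set of a lift, modulo $\Z^2$. It is a point of a separable metric space, the quotient by $\Z^2$ of the space of compact convex sets with the Hausdorff metric. By (R3), $\bar\rho$ is invariant under conjugation in $\HH_0$. The next lemma is the form in which we use Theorem \ref{abelian}.

\begin{lemma}\label{balls}
Let $f$ be minimal and $g_n,g\in C_0(f)$. If $\bar\rho(g_n)\to\bar\rho(g)$, then $\|g\|\le\liminf\|g_n\|$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the convex set of $C_0(f)$-invariant probability measures. For $a\in\Gamma_f$ and $r\in\rho(a)$, the measures realizing $r$ form a compact convex set which is invariant under the abelian group $C_0(f)$. By the Markov--Kakutani theorem, $\rho(a)=\{\rho_\mu(a):\mu\in\mathcal M\}$.

Choose lifts $a_n,a$ of $g_n,g$ whose rotation sets are at Hausdorff distance $\eta_n\to0$. By Corollary \ref{nozero}, $\rho(a)$ lies in a line, parallel to a unit vector $e$. For $\mu\in\mathcal M$, consider $\rho_\mu(a^{-1}a_n)=\rho_\mu(a_n)-\rho_\mu(a)$. Its component orthogonal to $e$ has length at most $\eta_n$. Its $e$-component is at most $\eta_n$ when $\mu$ maximizes $\langle e,\rho_\mu(a)\rangle$, and at least $-\eta_n$ when $\mu$ minimizes it. By convexity, $\dist(0,\rho(a^{-1}a_n))\le2\eta_n$.

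Pass to a subsequence along which $\|g_n\|$ tends to its lower limit. By Lemma \ref{almostfixed}, along a further subsequence there are points $x_n\to x$ with $g_nx_n\to gx$. For each $j$, we get $g_nf^jx_n=f^jg_nx_n\to gf^jx$. So $d(gf^jx,f^jx)\le\lim\|g_n\|$. The orbit of $x$ is dense, and the lemma follows.
\end{proof}

Fix a closed subgroup $\GG\le\HH$ and a countable dense set $\mathcal D\subset\GG$. Put $\GG_0=\GG\cap\HH_0$. Let $E_\GG$ be conjugacy of minimal homeomorphisms by elements of $\GG$. The main case is $\GG=\HH$, where $E_\GG=\Emin$.

Let $(\PP,\dot f)$ be an $E_\GG$-pin in $V$. Cardinals are computed in $V$. Let $V^*$ be an extension by ${\rm Col}(\omega,\theta)$, where $\theta=2^{|\PP|+\cc}$. We work in $V^*$, where all the results above hold. Let $\Omega$ be the set of $V$-generic filters on $\PP$. The collapse is homogeneous \cite{Jech}, so:
\begin{equation}\label{hom}
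\text{a subset of a set in $V$ which is definable in $V^*$ from parameters in $V$ belongs to $V$.}
\end{equation}

\begin{theorem}\label{small}
There are a poset $\mathbb S\in V$ of size at most $\cc$ and a $V$-generic filter $\mathbf g\subset\mathbb S$ in $V^*$ such that $V[\mathbf g]$ contains a minimal homeomorphism which is $E_\GG$-equivalent to $\dot f^G$ for all $G\in\Omega$.
\end{theorem}

\subsection{A base indexed in the ground model}
For $G\in\Omega$, the model $V[G]$ contains only countably many subsets of $\PP$. So for $G_1,G_2\in\Omega$, every condition belongs to a filter $G_3$ which is generic over both $V[G_1]$ and $V[G_2]$. In particular, all the $\dot f^G$ are $E_\GG$-equivalent. Put $S_p=\{\dot f^G:p\in G\in\Omega\}$.

\begin{lemma}\label{smallsets}
For rational $\epsilon>0$, every $G\in\Omega$ contains a condition $p$ such that any two members of $S_p$ are conjugate by some $u\in\GG$ with $\|u\|<\epsilon$.
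\end{lemma}
\begin{proof}
In $V$, densely many $p$ have the following property. There are $q\in\PP$ and $h\in\mathcal D$ such that $(p,q)$ forces that an element of $\GG$ at distance less than $\epsilon/2$ from $h$ conjugates the second copy of $\dot f$ to the first. Given $G_1,G_2\ni p$, choose $G_3\ni q$ as above. We obtain $h_1,h_2$ near $h$ which conjugate $\dot f^{G_3}$ to $\dot f^{G_1}$ and $\dot f^{G_2}$. Take $u=h_1h_2^{-1}$.
\end{proof}

Restricting $\PP$ below a condition given by $\epsilon=1/2$, we may assume that all $\dot f^G$ lie in one $\GG_0$-conjugacy class $\OO$. On $\OO$ put
$$\Delta(f,f')=\inf\{\|u\|:u\in\GG_0,\ ufu^{-1}=f'\}.$$
This metric gives $\OO$ the topology of the quotient of $\GG_0$ by a closed stabilizer. So $\OO$ is a Baire space, and its inclusion in $\HH$ is continuous. Distances and neighborhoods in $\OO$ refer to $\Delta$.

Let $\mathcal I\in V$ be the set of triples $i=(p,h,r)$ with $p\in\PP$, $h\in\mathcal D\cap\GG_0$ and $r>0$ rational. Let $O_i$ be the open $r$-neighborhood of $hS_ph^{-1}$. \emph{These sets form a base of $\OO$.} Indeed, given $f=k\dot f^Gk^{-1}$ and $r$, choose $h$ with $d(h,k)<r$. By Lemma \ref{smallsets}, some $p\in G$ makes $\D(hS_ph^{-1})<r$. Then $f\in O_{(p,h,r)}$, and this set has diameter less than $3r$.

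\begin{lemma}\label{count}
Let $\epsilon>0$ be rational, and let $J\in V$ be a subset of $\mathcal I$. Suppose that the sets $O_i$, $i\in J$, have diameters less than $\epsilon$ and pairwise distances greater than $21\epsilon$. Then $|J|\le\cc$ in $V$.
\end{lemma}
\begin{proof}
Suppose $|J|>\cc$.

\textbf{Step 1.} Let $C_i$ be the closure of
$$\{\bar\rho(\gamma):f\in O_i,\ \gamma\in C_0(f),\ \|\gamma\|\le7\epsilon\}.$$
It is coded by the set of basic open sets which it meets. By \eqref{hom}, the map from $i$ to this code is in $V$. Shrinking $J$ in $V$, we may assume that all $C_i$ are equal. We claim that for $i,j\in J$ and $k\in\GG_0$,
\begin{equation}\label{transfer}
f\in O_i,\quad kfk^{-1}\in O_j,\quad\gamma\in C_0(f),\quad\|\gamma\|\le7\epsilon\quad\Longrightarrow\quad\|k\gamma k^{-1}\|\le9\epsilon.
\end{equation}
Indeed, $\bar\rho(k\gamma k^{-1})=\bar\rho(\gamma)\in C_j$. So it is a limit of values $\bar\rho(\gamma_n)$, where $\|\gamma_n\|\le7\epsilon$ and $\gamma_n\in C_0(f_n)$ for some $f_n\in O_j$. Conjugating by maps of norm less than $\epsilon$, we may assume that $f_n=kfk^{-1}$ and $\|\gamma_n\|\le9\epsilon$. Now apply Lemma \ref{balls}.

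\textbf{Step 2.} Fix $o\in J$ and $f_0\in O_o$. For each $i\in J$ we choose $h_i\in\mathcal D$ and $i'\in\mathcal I$ with $O_{i'}\subset O_i$. Writing
$$\Ch_i(f,r)=\{k\in\GG_0:kfk^{-1}\in O_{i'},\ d(k^{-1},h_i)<r\},$$
we require the following.
\begin{itemize}
\item[(i)] Any two members of $O_{i'}$ are conjugate by some $u\in\GG_0$ with $\|u\|<\epsilon$ and $d(h_iu,h_i)<\epsilon$.
\item[(ii)] $\Ch_i(f,2\epsilon)\ne\emptyset$ for every $f\in O_o$.
\end{itemize}
To see that this is possible, take $k\in\GG_0$ with $kf_0k^{-1}\in O_i$. Take $h_i$ with $d(k^{-1},h_i)<\epsilon$, and then a basic neighborhood $O_{i'}$ of $kf_0k^{-1}$ so small that (i) holds. If $f=uf_0u^{-1}$ with $\|u\|<\epsilon$, then $ku^{-1}\in\Ch_i(f,2\epsilon)$. This gives (ii). The requirements do not mention $f_0$. By \eqref{hom}, we can therefore choose the map $i\mapsto(h_i,i')$ in $V$.

We claim that
\begin{equation}\label{charts}
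d(k,l)\le10\epsilon\quad\text{for all }k,l\in\Ch_i(f_0,3\epsilon).
\end{equation}
Take $u$ as in (i), conjugating $kf_0k^{-1}$ to $lf_0l^{-1}$. Then $\gamma=l^{-1}uk\in C_0(f_0)$, and
$$\|\gamma\|=d(l^{-1}u,k^{-1})\le d(l^{-1}u,h_iu)+d(h_iu,h_i)+d(h_i,k^{-1})\le7\epsilon.$$
By \eqref{transfer}, $\|kl^{-1}u\|\le9\epsilon$, which proves \eqref{charts}.

\textbf{Step 3.} Let $Z=(\T^2)^{\Z}$. For finite $s\subset J$, let $Z_s\subset Z^s$ be the closure of the set of tuples
$$\bigl((k_if^nx)_{n\in\Z}\bigr)_{i\in s},\qquad f\in O_o,\quad x\in\T^2,\quad k_i\in\Ch_i(f,2\epsilon).$$
These compact sets are nonempty by (ii), and $Z_{s'}$ projects into $Z_s$ when $s\subset s'$. By \eqref{hom}, the family of their codes is in $V$. By absoluteness, the sets coded in $V$ have the same two properties. Tychonoff's theorem in $V$ gives a family $(z_i)_{i\in J}\in V$ with $(z_i)_{i\in s}\in Z_s$ for every $s$. Since $|J|>\cc$, there are $i\ne j$ with $z_i=z_j$.

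Fix $l_i\in\Ch_i(f_0,3\epsilon)$ and $l_j\in\Ch_j(f_0,3\epsilon)$. For every $N$, the definition of $Z_{\{i,j\}}$ provides $f,x,k_i,k_j$ with
$$d(k_if^nx,k_jf^nx)<\epsilon\qquad(|n|\le N).$$
Write $f=uf_0u^{-1}$ with $u\in\GG_0$ and $\|u\|<\epsilon$. Then $k_iu\in\Ch_i(f_0,3\epsilon)$ and $k_ju\in\Ch_j(f_0,3\epsilon)$. By \eqref{charts}, $l_i$ and $l_j$ differ by at most $21\epsilon$ at the points $f_0^n(u^{-1}x)$, $|n|\le N$. Since $f_0$ is minimal, its orbit segments become dense as $N\to\infty$, uniformly in the starting point. Hence $d(l_i,l_j)\le21\epsilon$. So $O_i$ and $O_j$ are at distance at most $21\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By \eqref{hom}, we can choose in $V$, for each rational $\epsilon>0$, a maximal set $J_\epsilon$ satisfying the hypotheses of Lemma \ref{count}. Let $\mathbb S=\{(\epsilon,j):j\in J_\epsilon\}$, so $|\mathbb S|\le\cc$. For $q=(\epsilon,j)$, let $N_q$ be the open $23\epsilon$-neighborhood of $O_j$. For fixed $\epsilon$, these sets cover $\OO$ by maximality, and their diameters are at most $47\epsilon$. So the $N_q$ form a base.

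We finish with Vop\v enka's argument, see \cite{Jech}. Preorder $\mathbb S$ by inclusion of the $N_q$. This preorder is in $V$ by \eqref{hom}. For each dense $\mathcal E\subset\mathbb S$ in $V$, the set $\bigcup_{q\in\mathcal E}N_q$ is open and dense in $\OO$. In $V^*$ there are only countably many such $\mathcal E$, so some $f\in\OO$ lies in all these sets. Then $\mathbf g=\{q:f\in N_q\}$ is a $V$-generic filter.

Let $Y$ range over a countable base of $\HH$ coded in $V$. We have $f\in Y$ if and only if $N_q\subset Y$ for some $q\in\mathbf g$. The relation $N_q\subset Y$ is in $V$ by \eqref{hom}. Hence $f\in V[\mathbf g]$.
\end{proof}

\subsection{The second jump does not reduce}

\begin{proof}[Proof of Theorem \ref{main} (3)]
We prove the statement for every $E_\GG$. Suppose $\Theta$ reduces $=^{++}$ to $E_\GG$. In $V$, fix a family $\mathcal A$ of $\cc^+$ nonempty sets of reals. Let $\dot x$ be a ${\rm Col}(\omega,\cc^+)$-name for an element of $(\R^\omega)^\omega$ which codes $\mathcal A$. It is a pin for $=^{++}$, so $\Theta(\dot x)$ is a pin for $E_\GG$. Take $\mathbf g$ and $f\in V[\mathbf g]$ from Theorem \ref{small}.

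The statement that some $y$ satisfies $\Theta(y)\,E_\GG\,f$ is analytic and true in $V^*$. So there is such a $y$ in $V[\mathbf g]$. Since $\Theta$ is a reduction in $V^*$, this $y$ codes $\mathcal A$. Thus $\mathcal A$ is countable in $V[\mathbf g]$. But a poset of size at most $\cc$ does not collapse $\cc^+$.
\end{proof}

The last sentence of Theorem \ref{main} follows, because $=^{++}$ reduces to graph isomorphism, which is an orbit equivalence relation.

\begin{corollary}\label{surfaces}
On a closed connected surface, neither $=^{++}$ nor graph isomorphism is Borel reducible to topological conjugacy of minimal homeomorphisms.
\end{corollary}
\begin{proof}
A homeomorphism of a closed surface of nonzero Euler characteristic has a periodic point \cite{Fuller}. So only the Klein bottle $\T^2/\tau$ remains, where $\tau$ is the deck involution. Taking the orientation-preserving lift identifies its homeomorphism group with the closed group $\GG\le\HH$ of orientation-preserving maps commuting with $\tau$. The lift of a minimal homeomorphism is minimal. Indeed, a minimal set $Y$ of the lift satisfies $Y\cup\tau Y=\T^2$. By connectedness, the minimal sets $Y$ and $\tau Y$ meet, so both equal $\T^2$. Thus conjugacy on the Klein bottle reduces to $E_\GG$, and the preceding proof applies.
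\end{proof}

\end{document}
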